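\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\HPt}{\mathbb{HP}^2}
\newcommand{\OPt}{\mathbb{OP}^2}
\newcommand{\CPo}{\mathbb{CP}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A Note on Zoll Projective Planes with Entire Grauert Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Song's theorem that a Zoll manifold of type $\HPt$ with an entire Grauert tube is the canonical $\HPt$ up to scale. No classification of Fano manifolds is used. Riemann--Roch supplies one nonconstant function that is a trigonometric polynomial of degree at most one on every geodesic, and this function determines the metric. The method also applies to the type $\OPt$.
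\end{abstract}

\section{Introduction}

A connected Riemannian manifold $(M,g)$ is \emph{Zoll of period $\ell$} if all of its geodesics are simple closed curves of length $\ell$. The basic examples are the compact rank-one symmetric spaces (CROSSes). Every Zoll manifold shares its cohomology ring with a CROSS, called its \emph{type}. We say that $M$ has an \emph{entire Grauert tube} if $TM$ carries a complex structure for which
\[
 \phi_\gamma\colon\bC\longrightarrow TM,\qquad \phi_\gamma(\sigma+i\tau)=\tau\gamma'(\sigma),
\]
is holomorphic for every geodesic $\gamma$ \cite{GS91,LS91}. All CROSSes have entire Grauert tubes \cite{PW91}.

\paragraph{Main Question.} Must a Zoll manifold with an entire Grauert tube be a CROSS?

\medskip
Burns and Leung \cite{BL18} answered this affirmatively for spheres, Li and Song \cite{LS26} for the type $\mathbb{CP}^n$, and Song \cite{S25} for the type $\HPt$. These proofs compactify $TM$ to a Fano manifold $X$, identify $X$ by a classification theorem, and then recover $g$ from the geometry of the model. For $\HPt$ the identification uses the cohomology of $X$ and Mukai's classification in coindex three \cite{M89}. The recovery requires normalizing a divisor and a real structure on $\mathrm{Gr}(2,6)$ and then applying the argument of \cite{LS26}. More recently, Song \cite{S26} treated all types under the additional Blaschke condition, using Hwang--Mok recognition, and a proof of the Blaschke conjecture has been announced in \cite{OAI26}. The Zoll condition alone does not imply the Blaschke condition.

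We give a new proof of the main theorem of \cite{S25}, in which $X$ is never identified.

\begin{thm}\label{main}
A Zoll manifold of type $\HPt$ with an entire Grauert tube is isometric, after a constant rescaling, to the canonical $\HPt$.
\end{thm}

Rescale so that the period is $\pi$. Let $\cT$ be the space of smooth real functions $f$ on $M$ such that
\begin{equation}\label{ode}
 (f\circ\gamma)'''+4(f\circ\gamma)'=0\qquad\text{for every unit-speed geodesic }\gamma.
\end{equation}
Equivalently, each $f\circ\gamma$ is a linear combination of $1$, $\cos2t$ and $\sin2t$. The proof has three steps.
\begin{enumerate}
\item Riemann--Roch on $X$ gives a nonconstant $f\in\cT$ (Section~\ref{sec:X}). The Grauert tube plays no further role.
\item The space $\cT$ is closed under $f\mapsto f^2+\frac14|\nabla f|^2$. Since $\chi(M)$ is odd, it follows that $\sin^2d(p,\cdot)\in\cT$ for some point $p$ (Section~\ref{sec:M}).
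\item Equation \eqref{ode} for this function can be integrated in polar coordinates at $p$, and its solution is the canonical metric (Section~\ref{sec:main}).
\end{enumerate}
Apart from the two results recalled in Section~\ref{sec:prelim}, we use only textbook facts, chiefly Kodaira vanishing, Riemann--Roch and Hurwitz's theorem on normed algebras.

Several ideas come from earlier work. The count of zeros in Lemma~\ref{index} is the easy half of the index computation of \cite{BL18,LS26,S25}, and the use of the Hilbert polynomial is standard for Fano manifolds of large index, as in \cite{KO73}. Equation \eqref{ode} is the symmetrization of the equation of Obata, Tanno and Gallot \cite{G79}. Its solutions and their critical sets were used by Ranjan and Santhanam \cite{RS97} to study the first eigenvalue of manifolds with closed geodesics. The squaring operation is modeled on the Jordan algebra of quadratic basic polynomials of Mendes and Radeschi \cite{MR16}. The reduction to a Riemannian submersion of a round sphere parallels the work of Gromoll and Grove \cite{GG87}, whose results we do not use. Lemma~\ref{hopf} is a classical special case of \cite{E75,R85}, and we include its proof.

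Section~\ref{sec:OP2}, which is not needed for Theorem~\ref{main}, extends the argument to the type $\OPt$, left open in \cite{S25}. We do not treat $\mathbb{HP}^n$ for $n\ge3$.

\section{Structure of the Manifold and Its Tangent Bundle}\label{sec:prelim}

Throughout, $M$ has period $\pi$, and geodesics have unit speed unless stated otherwise. We write $\gamma_v$ for the geodesic with initial velocity $v$.

\subsection{Conjugate points}

\begin{prop}[Bott--Samelson, {\cite[Theorem~7.23]{B78}}]\label{BS}
On a Zoll manifold of period $\pi$ and dimension at least two, the number $k$ of conjugate points in $(0,\pi)$, counted with multiplicity, is the same for all geodesics. If $k=0$, the manifold has type $\mathbb{RP}^n$. If $k>0$, it is simply connected and its integral cohomology ring is generated by one element of degree $k+1$.
\end{prop}

For the type $\HPt$ we thus have $\dim M=8$, $k=3$, $H^2(M;\bZ)=0$ and $\chi(M)=3$.

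\subsection{The projective algebraization $X$}

Since $\phi_\gamma(z+\pi)=\phi_\gamma(z)$, we may regard $\phi_\gamma$ as a function of $w=e^{2iz}\in\bC^*$. The following is proved in \cite[Section~3]{BL18}; see \cite[Section~2.2]{LS26} for the formulation covering all types.

\begin{prop}[Burns--Leung]\label{BL}
If a Zoll manifold $M$ of dimension at least two has an entire Grauert tube, then $TM=X\setminus D$, where $X$ is a projective manifold and $D$ is a smooth connected ample divisor. Each $\phi_\gamma$ extends to a holomorphic map $\CPo\to X$ that meets $D$ transversally at $w=0$ and $w=\infty$ and depends smoothly on $\gamma'(0)$.
\end{prop}

The complex structure maps $T_qM$ onto the tangent space of the fiber of $TM$, because each $\phi_\gamma$ is holomorphic. Hence $T_qX=T_qM\otimes\bC$ for $q\in M$.

\section{Observations on $X$}\label{sec:X}

In this section $M$ has type $\HPt$ and an entire Grauert tube.

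\subsection{A bound on the index}

\begin{lem}\label{index}
We have $c_1(X)=\iota[D]$ for an integer $\iota\ge6$.
\end{lem}

\begin{proof}
In the exact sequence $H^2(X,TM;\bZ)\to H^2(X;\bZ)\to H^2(TM;\bZ)=0$, the first group is generated by the Thom class of $D$. Thus $c_1(X)=\iota[D]$ for an integer $\iota$, and $\phi_\gamma^*TX$ has degree $2\iota$.

Fix $\gamma$. Differentiating $\phi_\gamma$ with respect to $\gamma'(0)$, in seven independent directions tangent to the unit sphere of $T_{\gamma(0)}M$, gives holomorphic sections $s_1,\dots,s_7$ of $\phi_\gamma^*TX$. Let $s_0=d\phi_\gamma(2iw\,\partial_w)$. On the circle $|w|=1$, the section $s_0$ is $\gamma'$, and $s_1,\dots,s_7$ form a basis of the normal Jacobi fields vanishing at $t=0$. So $s_0\wedge\dots\wedge s_7$ is not identically zero. It vanishes to order at least $7$ at $t=0$, to total order at least $3$ at the conjugate points in $(0,\pi)$, and at both $w=0$ and $w=\infty$. Therefore $2\iota\ge7+3+2$.
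\end{proof}

\subsection{A nonconstant function}

\begin{prop}\label{exist}
The space $\cT$ contains a nonconstant function.
\end{prop}

\begin{proof}
By Riemann--Roch, $P(t)=\chi(X,\cO(tD))$ is a polynomial with leading term $D^8t^8/8!$. Serre duality gives $P(t)=P(-\iota-t)$, and Kodaira vanishing gives $P(t)=h^0(tD)$ for integers $t>-\iota$. As $\iota\ge6$,
\[
 P(0)=1,\qquad P(-1)=\dots=P(-5)=0,\qquad P(1)=h^0(D),
\]
\[
 P(-6)=h^0\bigl((6-\iota)D\bigr)\ge0,\qquad P(-7)=h^0\bigl((7-\iota)D\bigr)\le h^0(D).
\]
The eighth finite difference of $P$ equals $D^8$, so
\[
 0<D^8=P(1)-8P(0)-8P(-6)+P(-7)\le 2h^0(D)-8 .
\]
In particular $h^0(D)\ge2$. Hence there is a nonconstant holomorphic function $u$ on $TM$ with at most a simple pole along $D$.

Each $u\circ\phi_\gamma$ is a linear combination of $w^{-1}$, $1$ and $w$. So the real and imaginary parts of $u|_M$ lie in $\cT$. They are not both constant, since otherwise $u$ would equal that constant on every $\phi_\gamma(\bC)$, and these curves cover $TM$.
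\end{proof}

\section{Observations on $M$}\label{sec:M}

In this section and the next, we assume only that $M$ is a Zoll manifold of type $\HPt$ and that $\cT$ contains a nonconstant function.

\subsection{The squaring operation}

\begin{lem}\label{square}
Let $f\in\cT$. Along a geodesic $\gamma$, let $Z$ be the component of $\nabla f$ normal to $\gamma'$, and let $R=R(\cdot,\gamma')\gamma'$ be the Jacobi operator on $\gamma'^\perp$. Then
\begin{equation}\label{RZ}
 R'Z+4(R-1)Z'=0 .
\end{equation}
Moreover, $f^\sharp:=f^2+\frac14|\nabla f|^2$ belongs to $\cT$.
\end{lem}

\begin{proof}
Put $L=\partial_t^3+4\partial_t$. A normal Jacobi field $Y$ comes from a variation through unit-speed geodesics. Differentiating \eqref{ode} along this variation and using $Y''=-RY$ gives
\[
 0=L\ip ZY=\ip{Z'''-R'Z-3RZ'+4Z'}{Y}+\ip{3Z''-RZ+4Z}{Y'} .
\]
At any given time $Y$ and $Y'$ are arbitrary, so
\[
 3Z''=(R-4)Z,\qquad Z'''=R'Z+3RZ'-4Z'.
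\]
Differentiating the first equation and substituting it into the second yields \eqref{RZ}. The first equation and its derivative also give
\[
 L|Z|^2=2\ip{Z'''}{Z}+6\ip{Z''}{Z'}+8\ip{Z'}{Z}=\tfrac23\ip{R'Z+4(R-1)Z'}{Z}=0 .
\]
Finally, write $h=f\circ\gamma=a+b\cos(2t-c)$. Then $h^2+\frac14h'^2=a^2+b^2+2ab\cos(2t-c)$, so $L$ annihilates $f^\sharp\circ\gamma=h^2+\frac14h'^2+\frac14|Z|^2$.
\end{proof}

\subsection{Critical points}

Let $p$ be a critical point of $f\in\cT$, and write $H=H_p(f)=\frac12\operatorname{Hess}_pf$, viewed as an endomorphism of $T_pM$. Solving \eqref{ode} gives, for unit vectors $v$,
\begin{equation}\label{crit}
 f(\exp_ptv)=f(p)+\ip{Hv}{v}\sin^2t .
\end{equation}
In normal coordinates at $p$ we have $\nabla f=2Hx+O(|x|^2)$. Hence, if $f(p)=0$, then $f^\sharp$ also vanishes to second order at $p$, and
\begin{equation}\label{H2}
 H_p(f^\sharp)=H_p(f)^2 .
\end{equation}

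\begin{lem}\label{comp}
A nonconstant $f\in\cT$ is a Morse--Bott function. Each component $A$ of its critical set is a point or a totally geodesic cohomology $4$-sphere.
\end{lem}

\begin{proof}
Let $p\in A$. By \eqref{crit}, $H\ne0$, and $f-f(p)$ is the quadratic form $\ip{Hy}{y}$ in the local coordinates $y=(\sin t)v$. So near $p$ the critical set is $\exp_p(\ker H)$. Thus $f$ is Morse--Bott, and $A$ is a compact totally geodesic submanifold of dimension less than $8$.

Suppose $\dim A>0$, so that $A$ is itself Zoll of period $\pi$. For any unit vector $v\in T_pM$, equation \eqref{RZ} along $\gamma_v$ at $t=0$ reads
\[
 (R_v-1)\bigl(Hv-\ip{Hv}{v}v\bigr)=0,\qquad R_v=R(\cdot,v)v .
\]
Take unit vectors $e\in\ker H$ and $x\perp\ker H$, put $v=e\cos s+x\sin s$, and differentiate at $s=0$. This gives $(R_e-1)Hx=0$. The vectors $Hx$ span the normal space of $A$, so $R_e$ is the identity on that space.

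Now consider a Jacobi field along a geodesic of $A$, vanishing at $t=0$. Its component normal to $A$ is $\sin t$ times a parallel field. Consequently the conjugate points in $(0,\pi)$ and their multiplicities are the same in $A$ as in $M$, and $A$ has $k=3$. By Proposition~\ref{BS}, the ring $H^*(A;\bZ)$ is generated in degree $4$. Since $\dim A<8$, it is the cohomology ring of $S^4$.
\end{proof}

\begin{prop}\label{pole}
There are $p\in M$ and $f\in\cT$ such that $f(\exp_ptv)=\sin^2t$ for all $t$ and all unit vectors $v\in T_pM$.
\end{prop}

\begin{proof}
Take a nonconstant $f_0\in\cT$. Morse--Bott theory gives $3=\chi(M)=\sum\pm\chi(A)$, summed over its critical components. Those of positive dimension have $\chi(A)=2$. So one component is a point $p$, and $H=H_p(f_0)$ is invertible.

The linear space $\{H_p(f): f\in\cT,\ f(p)=0,\ df_p=0\}$ contains $H$. By \eqref{H2} it is closed under squaring, hence under $(H_1,H_2)\mapsto H_1H_2+H_2H_1$. It therefore contains every positive power of $H$, and by Cayley--Hamilton it contains the identity. Now apply \eqref{crit}.
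\end{proof}

\section{Main Result for the Type $\HPt$}\label{sec:main}

Fix $p$ and $f$ as in Proposition~\ref{pole}. Let $S$ be the round unit sphere of $T_pM$, and let $r=d(p,\cdot)$.

\subsection{The cut locus of $p$}

Since the period is $\pi$, we have $r\le\pi/2$, and $f=\sin^2r$. Comparing this with $f(\gamma_v(t))=\sin^2t$ shows that each $\gamma_v$, $v\in S$, minimizes up to time $\pi/2$. Thus the cut locus of $p$ is the connected set
\[
 B=\{r=\pi/2\}=\{f=1\},
\]
and $M\setminus B$ is an open ball. As $M$ is not a sphere, $B$ is not a point. By Lemma~\ref{comp} it is a totally geodesic $4$-manifold.

From $f=\sin^2r$ we get $(1-f)^\sharp=1-f$. By \eqref{H2}, for $q\in B$ the endomorphism $H_q(1-f)$ is the orthogonal projection onto the normal space $\nu_qB$. By \eqref{crit}, a unit vector $n\in T_qM$ is therefore normal to $B$ exactly when $\gamma_n(\pm\pi/2)=p$. Hence $v\mapsto\gamma_v'(\pi/2)$ is a diffeomorphism from $S$ onto the unit normal bundle of $B$. It commutes with multiplication by $-1$, because the period is $\pi$. We obtain a fibration
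\[
 \rho\colon S\longrightarrow B,\qquad \rho(v)=\gamma_v(\pi/2),
\]
whose fiber over $q$ is identified with the unit sphere of $\nu_qB$. We call the resulting round metric on a fiber its \emph{normal metric}. For this metric, too, the antipode of $v$ is $-v$.

\subsection{The metric in polar coordinates}

Write $g=dr^2+g_r$ on $(0,\pi/2)\times S$, and let $G_r$ be the quadratic form on $T^*S$ dual to $g_r$. Define two more quadratic forms on $T^*S$. The form $\alpha$ is dual to the round metric of $S$. The value $\beta(\xi)$ is the squared length, in the normal metric, of the restriction of $\xi$ to the fiber of $\rho$.

\begin{lem}\label{polar}
We have
\begin{equation}\label{G}
 G_r=\frac{\alpha}{\sin^2r}+\frac{\beta}{\cos^2r},\qquad \{\alpha,\beta\}=0,
\end{equation}
where $\{\,,\}$ is the Poisson bracket of $T^*S$. Moreover, $\rho$ is a Riemannian submersion from the round sphere $S$ to $B$.
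\end{lem}

\begin{proof}
Let $p_r$ be the momentum dual to $r$, and put $E=p_r^2+G_r$. Geodesics of speed $\sqrt E$ are the trajectories of the Hamiltonian $E/2$, so $\dot r=p_r$ and $\dot p_r=-\frac12\partial_rG_r$. Since $c=\cos2r=1-2f$ lies in $\cT$, the quantity
\[
 K:=\ddot c+4Ec=4\cos2r\;G_r+\sin2r\;\partial_rG_r
\]
is constant along every geodesic. This means that $p_r\,\partial_rK+\frac12\{K,G_r\}=0$. Neither $K$ nor $G_r$ involves $p_r$, so $\partial_rK=0$ and $\{K,G_r\}=0$.

Integrating $\partial_r(\sin^22r\;G_r)=K\sin2r$ now gives
\[
 G_r=\frac{\alpha_0}{\sin^2r}+\frac{\beta_0}{\cos^2r},\qquad K=4(\beta_0-\alpha_0),
\]
with $\alpha_0,\beta_0$ independent of $r$. The relation $\{K,G_r\}=0$ becomes $\{\alpha_0,\beta_0\}=0$. Letting $r\to0$ shows that $\alpha_0=\alpha$.

Next put $s=\pi/2-r$. Split a tangent vector of the unit normal bundle, by means of the normal connection, into its projection $x$ to $B$ and its vertical part $y$. The corresponding Jacobi field has value $x$ and derivative $y$ at $B$, so
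\[
 g_r=(1+o(1))\bigl(|x|^2+s^2|y|^2\bigr)\qquad\text{as }s\to0 .
\]
Dualizing gives $s^2G_r\to\beta$, so $\beta_0=\beta$. It also gives $G_r(\rho^*\eta)\to|\eta|^2$ for $\eta\in T^*B$. Since $\beta(\rho^*\eta)=0$, formula \eqref{G} yields $\alpha(\rho^*\eta)=|\eta|^2$, which is the last assertion.
\end{proof}

\subsection{The fibration $\rho$}

\begin{lem}\label{great}
The fibers of $\rho$ are great $3$-spheres of $S$, and their normal metrics are the metrics induced from $S$.
\end{lem}

\begin{proof}
The trajectories of the Hamiltonian $\beta/2$ project to geodesics of the fibers, for the normal metric, with speed $\sqrt\beta$. Indeed, in coordinates adapted to $\rho$, the function $\beta$ does not involve the momenta dual to the base coordinates. So those coordinates stay constant, and the equations in the fiber variables are the geodesic equations of the fiber.

Let $\lambda^2$, with $\lambda>0$, be the maximum of $\beta$ on $\{\alpha=1\}$. Let $\xi(t)$ be the trajectory of $\alpha/2$ through a maximum point. It projects to a unit-speed great circle $\kappa(t)$ of $S$. Since $\{\alpha,\beta\}=0$, every $\xi(t)$ is a maximum point. By Lagrange multipliers and homogeneity, $d\beta=\lambda^2d\alpha$ along $\xi$. Thus $\xi(\lambda^2t)$ is a trajectory of $\beta/2$, and $\kappa(\lambda^2t)$ is a geodesic of speed $\lambda$ in a fiber, which is a unit round sphere. Its least period is therefore both $2\pi/\lambda^2$ and $2\pi/\lambda$. Hence $\lambda=1$, that is, $\beta\le\alpha$.

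Dually, a vector tangent to a fiber is no longer in $S$ than in the normal metric. A unit-speed geodesic of the normal metric thus runs from any of its points $v$ to $-v$ in time $\pi$, with speed at most $1$ in $S$. The distance from $v$ to $-v$ in $S$ is $\pi$, so this curve is a unit-speed great circle of $S$. Both assertions follow.
\end{proof}

\begin{lem}\label{hopf}
There is a linear isometry $T_pM\cong\bH^2$ that carries the fibers of $\rho$ to the Hopf fibers
\[
 \{(\cos t\;v,\ \sin t\;xv): v\in\bH,\ |v|=1\},\qquad x\in\bH,\quad |x|=1,\quad 0\le t\le\pi/2 .
\]
\end{lem}

\begin{proof}
Fix $q\in B$, and let $V$ be the $4$-plane spanned by $\rho^{-1}(q)$. At every unit vector $v\in V$, the horizontal space is $V^\perp$. Let $m(x,v)\in V^\perp$ be the horizontal lift of $x\in T_qB$ at $v$. It is linear and isometric in $x$. Horizontal geodesics project to geodesics, so for $|x|=1$,
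\begin{equation}\label{lift}
 \rho\bigl(\cos t\;v+\sin t\;m(x,v)\bigr)=\exp_q(tx).
\end{equation}
Taking $t=\pi/4$, we see that for fixed $x$ all the vectors $v+m(x,v)$ lie in a single $4$-plane. This plane projects onto $V$, so it is the graph of a linear map $V\to V^\perp$. Hence $m$ extends to a bilinear map $T_qB\times V\to V^\perp$ with $|m(x,v)|=|x||v|$.

Choose unit vectors $x_0,v_0$, and identify $T_qB$ and $V$ with $V^\perp$ through $m(\cdot,v_0)$ and $m(x_0,\cdot)$. Then $m$ makes $V^\perp$ a $4$-dimensional normed algebra with unit, which is $\bH$ by Hurwitz's theorem. By \eqref{lift}, each of the stated great $3$-spheres lies in a fiber, and so equals it. These spheres cover $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{exist}, Section~\ref{sec:M} and the lemmas above apply to $M$. Let $g_{\mathrm{hor}}$ and $g_{\mathrm{ver}}$ be the horizontal and vertical parts of the round metric of $S$ for the Hopf fibration $\rho$. By Lemma~\ref{great}, $\beta$ is the vertical part of $\alpha$. So \eqref{G} says that
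\[
 g=dr^2+\sin^2r\;g_{\mathrm{hor}}+\sin^2r\cos^2r\;g_{\mathrm{ver}},\qquad 0<r<\pi/2 .
\]
This is the polar form of the canonical metric of period $\pi$ on $\HPt$. Hence $M\setminus B$ is isometric to $\HPt\setminus\mathbb{HP}^1$. Removing a submanifold of codimension $4$ does not change distances, so the isometry extends to the metric completions $M$ and $\HPt$. The extension is smooth by the Myers--Steenrod theorem.
\end{proof}

\section{The Type $\OPt$}\label{sec:OP2}

\begin{thm}
A Zoll manifold of type $\OPt$ with an entire Grauert tube is isometric, after a constant rescaling, to the canonical $\OPt$.
\end{thm}

\begin{proof}
Here $\dim M=16$, $k=7$ and $\chi(M)=3$. Suppose that $\cT$ contains a nonconstant function. Then Sections~\ref{sec:M} and~\ref{sec:main} apply with critical manifolds of dimension $0$ or $8$, fibers of dimension $7$, and $\mathbb O$ in place of $\bH$. They show that any two such manifolds of period $\pi$ are isometric. The canonical $\OPt$ satisfies the hypotheses of the theorem, so it suffices to prove that these hypotheses imply $h^0(D)\ge2$.

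As before, $[D]$ generates $H^2(X;\bZ)$. For this theorem only, we use the exact index $c_1(X)=12[D]$ from \cite[Theorem~3.2]{S25}. Let the semistable Harder--Narasimhan factors of $TX$ have ranks $n_i$ and first Chern classes $n_i\mu_i[D]$. Thus $\sum n_i=16$ and $\sum n_i\mu_i=12$.

\smallskip
\noindent\textbf{Step 1. All $\mu_i$ lie in $[\frac12,2]$.}
Let $\mathcal Q$ be a torsion-free quotient of $TX$ of rank $n$, with $c_1(\mathcal Q)=n\mu[D]$. Choose $\phi_\gamma$ through a general point of $X$. The bundle $\phi_\gamma^*TX$ is generically generated by sections vanishing at $w=1$, namely $d\phi_\gamma((w-1)\partial_w)$ and the sections $s_1,\dots,s_{15}$ constructed as in Lemma~\ref{index}. So $\phi_\gamma^*\det\mathcal Q$ has a nonzero section vanishing to order at least $n$. Hence $2n\mu\ge n$.

Through a general point of the Fano manifold $X$ there is also a rational curve on which $TX$ splits as $\cO(2)\oplus\cO(1)^{a}\oplus\cO^{b}$ \cite[IV.2.9--2.10]{K96}. On this curve $D$ has degree at least $1$, and the determinant of a rank-$n$ subsheaf of $TX$ has degree at most $n+1$. Such a subsheaf therefore has $\mu\le2$.

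\smallskip
\noindent\textbf{Step 2. The second Chern class.}
Write $(c_1^2-2c_2)(X)\cdot D^{14}=\theta D^{16}$. Bogomolov's inequality \cite[Theorem~7.3.1]{HL10} states that a slope-semistable torsion-free sheaf of rank $n$ satisfies $n(c_1^2-2c_2)\cdot D^{14}\le c_1^2\cdot D^{14}$. Applying it to each factor and using Step 1, we get
\[
 \theta\le\sum n_i\mu_i^2\le\sum n_i\bigl(\tfrac52\mu_i-1\bigr)=14 .
\]

\smallskip
\noindent\textbf{Step 3. The Hilbert polynomial.}
Put $s=t+6$. By Riemann--Roch and Serre duality, $P(t)=\chi(X,\cO(tD))$ is an even polynomial in $s$ of the form $\frac{D^{16}}{16!}(s^{16}-10\theta s^{14}+\cdots)$. By Kodaira vanishing it is zero at $s=0,\pm1,\dots,\pm5$. Thus
\[
 P(t)=\frac{D^{16}}{16!}\,s^2\prod_{j=1}^5(s^2-j^2)\;Q(s^2),
\]
where $Q$ is a monic quadratic whose roots have sum $10\theta-55\le85=49+36$. It follows that $Q(49)\ge Q(36)$, and $Q(36)>0$ because $P(0)=1$. Therefore
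\[
 h^0(D)=\frac{P(1)}{P(0)}=14\,\frac{Q(49)}{Q(36)}\ge14 .\qedhere
\]
\end{proof}

\end{document}
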